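\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Disjoint pairs and the Schmidt-Nochka theorem]{Disjoint pairs and the coefficient in the Schmidt-Nochka theorem for closed subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heier and Levin proved a subspace theorem for weighted closed subschemes which may vary with the place. We sharpen it with a coefficient determined by pairs of disjoint closed subsets. For families in $m$-subgeneral position whose union is in $M$-subgeneral position we obtain the coefficient $m+M-n+1$, of which $2m-n+1$, recently obtained by Ru and Wang, is one extreme case. Given arbitrary bounds on the weight in each codimension, we determine the best coefficient for linear subspaces. The same value is best for all closed subschemes in dimension at most $3$, and in every dimension under a unimodality condition. This is false in general, and the supremum of the ratio between the two best coefficients is exactly $3/2$. We also add a remainder term of greatest common divisor type to the inequality.
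\end{abstract}

\maketitle

\section{Introduction}

The subspace theorem of Schmidt was extended to hypersurfaces by Corvaja and Zannier \cite{CZ} and by Evertse and Ferretti \cite{EF08}, and to closed subschemes in general position by Heier and Levin \cite{HL21}. In \cite{HL}, Heier and Levin introduced weights and removed the assumption on position. We first fix notation for their result.

Let $X$ be a projective variety of dimension $n\geq 1$ over a number field $k$, let $A$ be an ample Cartier divisor on $X$, and let $S$ be a nonempty finite set of places of $k$. Let $Y_1,\ldots,Y_q$ be nonempty proper closed subschemes defined over $k$, with weights $c_{i,v}\geq 0$ for $v\in S$. Families that depend on $v$ are included: one lists all their members and uses the weight $0$ where a member is absent. For a nonempty closed subset $W\subset X_{\bar k}$, put
\[
\alpha_v(W)=\sum_{i:\,W\subset\Supp Y_i}c_{i,v},\qquad
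\alpha(W)=\sum_{i:\,W\subset\Supp Y_i}\max_{v\in S}c_{i,v}.
\]
We call a real number $C$ \emph{admissible} if for every $\epsilon>0$ there is a proper Zariski closed subset $Z\subset X$ such that
\begin{equation}\label{adm}
\sum_{v\in S}\sum_{i=1}^q c_{i,v}\,\epsilon_{Y_i}(A)\,\lambda_{Y_i,v}(P)<(C+\epsilon)h_A(P)
\quad\text{for all }P\in X(k)\setminus Z.
\end{equation}

\begin{theorem}[Heier-Levin {\cite[Theorem 1.2]{HL}}]\label{thmHL}
The coefficient $(n+1)\Delta$ is admissible, where
\[
\Delta=\max_{v\in S,\ \emptyset\neq W\subsetneq X}\frac{\alpha_v(W)}{\codim W}.
\]
\end{theorem}

Here a single heavy subset determines the coefficient. Our main theorem uses two subsets, which are required to be disjoint.

\begin{theorem}\label{main}
Let
\[
\nu=\max\left(\alpha(W)+\min\left\{\alpha_v(W')-\alpha_v(W\cup W'),\ (\dim W+1)\frac{\alpha_v(W')}{\codim W'}\right\}\right),
\]
where the maximum is over $v\in S$ and nonempty closed subsets $W,W'$ with $W\cap W'=\emptyset$. Then $\min\{\nu,(n+1)\Delta\}$ is admissible.
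\end{theorem}

If the weights do not depend on $v$, then $\alpha(W)\leq\Delta\codim W$, so $\nu\leq(n+1)\Delta$. The inequality is then strict unless $\Delta$ is attained at two disjoint subsets.

We turn to subgeneral position. For a fixed family of hyperplanes in $m$-subgeneral position, the sharp coefficient $2m-n+1$ is due to Nochka \cite{Noc} in Nevanlinna theory and to Ru and Wong \cite{RuWong} in Diophantine approximation. For hypersurfaces, Heier and Levin obtained $\frac32(2m-n+1)$. Ru and Z.~Wang lowered this in \cite{RWa}. In \cite{RWb} they reached $2m-n+1$ for divisors $D_i\sim d_iA$ on any projective variety, and stated the corresponding result for closed subschemes. These results concern one family with unit weights, the same at every place. If the family varies with the place, Theorem \ref{thmHL} gives Quang's coefficient $(m-n+1)(n+1)$ (see \cite{Quang}). Theorem \ref{main} interpolates between the two.

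\begin{corollary}\label{cormM}
Suppose that for all $v\in S$ and all nonempty closed $W\subset X$,
\[
\alpha_v(W)\leq\codim W+m-n,\qquad \alpha(W)\leq\codim W+M-n.
\]
Then $m+M-n+1$ is admissible.
\end{corollary}

\begin{example}
The corollary is sharp when $m>n$ and $M-n=r(m-n)$, for integers $m$ and $1\leq r\leq n$. The case $r=1$ is Nochka's coefficient and the case $r=n$ is Quang's.

Split the coordinates of $\PP^n_\QQ$ into blocks of sizes $l_0,\ldots,l_r\geq1$. In the variables of block $s$ choose $l_s+m-n$ linear forms, any $l_s$ of which are independent. Let $S=\{p_0,\ldots,p_r\}$ consist of distinct primes. Give the hyperplanes of block $s$ weight $1$ at $p_s$ and weight $0$ elsewhere. At every point there is a block $s$ in which fewer than $l_s$ forms vanish, and the hypotheses follow.

Let $G$ be a nonzero form and let $Q$ be large. Choose a power $Q_s$ of $p_s$ with $Q\leq Q_s<p_sQ$. There is a point $P=(Q_0y_0:\cdots:Q_ry_r)$ with $G(P)\neq0$, where the vectors $y_s$ have entries in $\{1,\ldots,\deg G+1\}$. Then $h(P)\leq\log Q+O(1)$. Each of the $m+M-n+1$ hyperplanes contributes at least $\log Q-O(1)$ to \eqref{adm}, so no smaller coefficient is admissible.
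\end{example}

Subgeneral position bounds $\alpha(W)$ by an affine function of $\codim W$. We now allow an arbitrary function. A \emph{profile} is a nonzero sequence $a$ of real numbers $0\leq a_1\leq\cdots\leq a_n$. Let $C(a)$ be the least number which is admissible whenever $\dim X=n$, the weights do not depend on $v$, and
\[
\alpha(W)\leq a_{\codim W}\qquad(\emptyset\neq W\subsetneq X).
\]
Define $C_{\rm lin}(a)$ in the same way, allowing only linear subspaces of $X=\PP^n$ with $A$ a hyperplane. For $1\leq j,l\leq n$ with $j+l\geq n+1$, put
\[
\Gamma_{j,l}=a_j+\frac{n+1-j}{l}\,a_l,\qquad
C_-(a)=\max_{j\geq l}\Gamma_{j,l},\qquad C_+(a)=\max_{j,l}\Gamma_{j,l}.
\]

\begin{theorem}\label{profile}
For every profile $a$,
\[
C_{\rm lin}(a)=C_-(a)\leq C(a)\leq C_+(a)\leq\tfrac32\,C_-(a).
\]
If $n\leq3$, or if the sequence $a_j/j$ is unimodal, then $C(a)=C_-(a)=C_+(a)$.
\end{theorem}

Unimodal means nondecreasing up to some index and nonincreasing from there on. In view of \cite{RWb}, one might expect that $C(a)=C_{\rm lin}(a)$ always. This is false.

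\begin{theorem}\label{gap}
If $j\geq1$ and $r\geq2$ are integers with $n\geq jr^3$, then every profile satisfies
\[
C(a)\geq\left(1-\frac1r\right)(a_j+a_n).
\]
The supremum of $C(a)/C_{\rm lin}(a)$ over all $n$ and all profiles equals $3/2$.
\end{theorem}

Since $\Gamma_{j,l}\leq a_j+a_n$, the bound $C_+(a)$ is also asymptotically sharp as $n\to\infty$ whenever its maximum is attained with $j=o(n)$. We do not determine $C(a)$ exactly when $C_-(a)<C_+(a)$.

Even when the coefficient cannot be lowered, the inequality can be strengthened. For a closed subscheme $V$ of codimension at least $2$, the counting function $N_{V,S}$ measures a greatest common divisor.

\begin{theorem}\label{remainder}
Let $V\subset X$ be a nonempty closed subscheme over $k$ of codimension $r\geq2$. Suppose that $C=(n+1)\Delta>0$, or that $C=\nu>\max_W\alpha(W)$. Then there is $\gamma>0$ such that for every $\epsilon>0$,
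\[
\sum_{v\in S}\sum_{i=1}^q c_{i,v}\epsilon_{Y_i}(A)\lambda_{Y_i,v}(P)
<\left(C-\gamma\left(\frac{N_{V,S}(P)}{h_A(P)}\right)^{\frac r{r-1}}+\epsilon\right)h_A(P)
\]
for all $P\in X(k)$ outside a proper Zariski closed subset.
\end{theorem}

The condition $\nu>\max_W\alpha(W)$ holds if the subschemes with a nonzero weight have no common point. The closest earlier results concern $n+1$ divisors in general position: those of Levin \cite{Lev} and Wang and Yasufuku \cite{WY} for integral points, and that of Xiao \cite{Xiao} for almost units.

Theorem \ref{main} has a counterpart in Nevanlinna theory, in which $S$ is just a finite index set.

\begin{theorem}\label{nev}
Let $X,A,Y_i,c_{i,v}$ be as above, but over $\CC$. If $f:\CC\to X$ is holomorphic with Zariski dense image and $\epsilon>0$, then
\[
\int_0^{2\pi}\max_{v\in S}\sum_{j=1}^q c_{j,v}\epsilon_{Y_j}(A)\lambda_{Y_j}(f(re^{i\phi}))\frac{d\phi}{2\pi}\leq(\nu+\epsilon)T_{f,A}(r)
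\]
for all $r>0$ outside a set of finite Lebesgue measure.
\end{theorem}

The proof of Theorem \ref{main} uses the Chow weights of Evertse and Ferretti \cite{EF02} and two ideas of Ru and Wang \cite[Lemma 2.1 and Proposition 2.4]{RWb}. The first is a lower bound for increments of weights. The second is the construction of auxiliary weights from an extremal vector for an $\ell^p$-norm. We add an argument which compares the extremal vector with one intersection and one place at a time, and which needs no hypothesis on position. The linear case uses Vojta's Nochka diagram \cite{Voj07}, read as a Harder-Narasimhan polygon in the manner of Faltings and W\"ustholz \cite{FW}. A proof of Vojta's conjecture has recently been announced \cite{OAI}; nothing here depends on it.

Section \ref{secprelim} collects the results that we quote, and Section \ref{secmain} proves Theorems \ref{main} and \ref{nev}. Section \ref{secrel} derives the bounds of Nochka type and compares them with earlier ones. Sections \ref{seclin} and \ref{secnonlin} treat linear subspaces and the nonlinear examples, and Section \ref{secrem} proves Theorem \ref{remainder}.

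\section{Definitions and preliminaries}\label{secprelim}

\subsection{Heights and Seshadri constants}
Varieties are geometrically integral, $\codim W=n-\dim W$, and $\dim\emptyset=-1$. The absolute values $\|\cdot\|_v$ are normalized so that $h(x)=\sum_v\log\|x\|_v$ is the absolute height, where $\|x\|_v$ is the maximum norm.

We use the local heights $\lambda_{Y,v}$ of \cite{Sil}. Up to $O(1)$ they are functorial, satisfy $\lambda_{Y\cap Y',v}=\min\{\lambda_{Y,v},\lambda_{Y',v}\}$, and vanish when $Y=\emptyset$. We take $\lambda_{Y,v}\geq0$ and $h_A\geq1$. The function $N_{Y,S}=\sum_{v\notin S}\lambda_{Y,v}$ is $O(h_A)$. Exceptional sets always contain the supports of the subschemes involved. By Northcott's theorem, an error $O(1)$ in \eqref{adm} can be removed by changing $\epsilon$ and enlarging $Z$.

Let $\pi$ be the blowing-up of $Y$, with exceptional divisor $E$. The Seshadri constant $\epsilon_Y(A)$ is the supremum of the $\gamma$ for which $\pi^*A-\gamma E$ is nef. This class is ample for small $\gamma>0$, and hence for all $0<\gamma<\epsilon_Y(A)$.

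\subsection{The subspace theorem}
We use the theorem of Schmidt and Schlickewei in two forms; see \cite[Chapter 7]{BG}.

\begin{theorem}\label{schmidt}
For $v\in S$ let $L_{1,v},\ldots,L_{g,v}$ be independent linear forms in $g$ variables, and let $\eta>0$.
\begin{enumerate}
\item[(a)] If the forms are defined over $k$, then outside finitely many hyperplanes of $\PP^{g-1}(k)$,
\[
\sum_{v\in S}\sum_i\log\frac{\|y\|_v}{\|L_{i,v}(y)\|_v}\leq(g+\eta)h(y)+O(1).
\]
\item[(b)] Let $k=\QQ$ and $\infty\in S$, and allow real algebraic coefficients at $\infty$. Then the nonzero $y\in\ZZ^g$ with $\prod_{v,i}|L_{i,v}(y)|_v\ll|y|^{-\eta}$ lie in finitely many proper subspaces of $\QQ^g$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{proj}
Let $X\subset\PP^R$ have homogeneous coordinates $x$. Let $T$ be a subspace of dimension $g\geq1$ of the degree $u$ part of its coordinate ring, with a fixed basis $y$. Let $\mathcal B$ range over finitely many bases of $T$, and let $\eta>0$. Then outside a proper closed subset of $X$,
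\[
\sum_{v\in S}\max_{\mathcal B}\sum_{s\in\mathcal B}\log\frac{\|x\|_v^u}{\|s(x)\|_v}
+g\sum_{v\notin S}\log\frac{\|x\|_v^u}{\|y(x)\|_v}\leq(g+\eta)u\,h(x)+O(1).
\]
The second sum is bounded below.
\end{lemma}

\begin{proof}
Apply Theorem \ref{schmidt}(a) to $y(x)$ for each choice of bases. Add $g$ times the identity $\sum_v\log(\|x\|_v^u/\|y(x)\|_v)=uh(x)-h(y(x))$. The terms in this identity are bounded below by constants, almost all zero. In particular $h(y(x))\leq uh(x)+O(1)$.
\end{proof}

\subsection{Chow weights}
Let $X\subset\PP^R$ have dimension $n$ and degree $d$. Its Chow form $F_X(\ell_0,\ldots,\ell_n)$ has degree $d$ in the coefficients of each linear form $\ell_j=\sum_b\ell_{jb}x_b$. It vanishes exactly when these forms have a common zero on $X$.

Given $w\in\RR_{\geq0}^{R+1}$, assign the weight $w_b$ to $x_b$ and to every $\ell_{jb}$. The \emph{Chow weight} $e_X(w)$ is the largest weight of a monomial of $F_X$. Let $H(u)$ be the dimension of the degree $u$ part of the coordinate ring. The \emph{Hilbert weight} $s_X(u,w)$ is the largest total weight of a basis of that part consisting of monomials.

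\begin{theorem}[Evertse-Ferretti {\cite[Theorem 4.1]{EF02}}]\label{EF}
For $u>d$,
\[
\frac{e_X(w)}{(n+1)d}\leq\frac{s_X(u,w)}{uH(u)}+\frac{(2n+1)d}{u}\max_bw_b.
\]
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{secmain}

For $I\subset\{1,\ldots,q\}$ let $Y_I=\bigcap_{i\in I}\Supp Y_i$ and $\rho(I)=\codim Y_I$. Call $I$ a \emph{face} if $Y_I\neq\emptyset$; otherwise $\rho(I)=n+1$. Let $\Sigma$ be the closed set of vectors in $\RR_{\geq0}^q$ whose support is a face. Write $\one_I$ for the indicator vector of $I$, and $c(I)=\sum_{i\in I}c_i$ for any vector $c$.

\begin{lemma}\label{aux}
Let $0<\eta<1$. There are a function $e:\RR_{\geq0}^q\to\RR_{\geq0}$, a proper closed subset $Z\subset X$, and vectors $t_v(P)\in\Sigma$ for $v\in S$ and $P\in X(k)\setminus Z$, such that:
\begin{enumerate}
\item[(a)] $e$ is a maximum of finitely many linear forms;
\item[(b)] $e(t+\lambda\one_K)\geq e(t)+\lambda\rho(K)$ if $t$ is supported in $K$ and $\lambda\geq0$;
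\item[(c)] $t_{i,v}(P)\geq(1-\eta)\epsilon_{Y_i}(A)\lambda_{Y_i,v}(P)-O(1)$;
\item[(d)] $\sum_{v\in S}t_{i,v}(P)\leq h_A(P)+O(1)$ for each $i$;
\item[(e)] $\sum_{v\in S}e(t_v(P))\leq(n+1+\eta)h_A(P)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pulling back to the normalization preserves $\rho$ and does not decrease Seshadri constants, so we may assume that $X$ is normal. Let $\pi_i$ be the blowing-up of $Y_i$, with exceptional divisor $E_i$. Choose rational $\gamma_i$ with $(1-\eta)\epsilon_{Y_i}(A)<\gamma_i<\epsilon_{Y_i}(A)$. Choose an integer $D>0$ such that $DA$ is very ample, each $D\gamma_i$ is an integer, and each $D(\pi_i^*A-\gamma_iE_i)$ is globally generated.

By normality, the sections of this last divisor form a subspace of $H^0(X,DA)$, with common zero set $\Supp Y_i$. Let $(x_b)_{b\in B_i}$ be a basis of it. Let $(x_b)_{b\in B_0}$ be a basis of $H^0(X,DA)$. We take the index sets disjoint and use all these sections to embed $X$ in some $\PP^R$. Let $d$ be the degree of the image. Then $h(x)=Dh_A+O(1)$, and
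\[
t'_{i,v}:=\frac1D\min_{b\in B_i}\log\frac{\|x\|_v}{\|x_b\|_v}=\gamma_i\lambda_{Y_i,v}+O(1).
\]

We put the zeros of all $x_b$ into $Z$. There is $C_0\geq0$ such that $\min_{i\in K}t'_{i,v}\leq C_0$ whenever $K$ is not a face. Set $t_{i,v}=\max\{t'_{i,v}-C_0,0\}$. Then $t_v\in\Sigma$ and (c) holds. The product formula gives (d).

Let $w(t)$ have entries $t_i$ on $B_i$ and $0$ on $B_0$, and define
\[
e(t)=\frac1d\,e_X(w(t)).
\]
Property (a) is clear.

\emph{Proof of (b).} We work over $\CC$. By continuity and homogeneity we may assume that $t$ is integral. Put $w=w(t)$, and let $F_\infty$ be the sum of the terms of $F_X$ of largest $w$-weight. It suffices to find a monomial of $F_\infty$ whose $w(\one_K)$-weight is at least $d\rho(K)$.

Let $g_z=\operatorname{diag}(z^{w_b})$. The variety $g_zX$ has Chow form
\[
F_z=z^{-e_X(w)}F_X\bigl((z^{w_b}\ell_{jb})\bigr),
\]
which tends to $F_\infty$ as $z\to\infty$. Let $X_\infty$ be the set of limits of points of $g_zX$ as $z\to\infty$. It is the fiber over $\infty$ of the closure of $\{(z,g_zx)\}$ in $\PP^1\times\PP^R$, so it is algebraic of dimension at most $n$.

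Let $U_K$ be the span of the $x_b$ with $b\in B_i$, $i\in K$. Suppose that $U_K$ vanishes at $y\in X_\infty$, and choose coordinate vectors $y_z\to y$ of points of $g_zX$. For $|z|\geq1$ the map $g_z^{-1}$ does not enlarge the coordinates in $U_K$, and it fixes the others. Hence $g_z^{-1}y_z\to y$. It follows that $y\in X$, and so $y\in Y_K$.

Choose $n+1-\rho(K)$ linear forms with no common zero on $Y_K$. Together with $U_K$ they span a space with no common zero on $X_\infty$. General members $\ell_0,\ldots,\ell_n$ of this space then have no common zero on $X_\infty$. After an invertible linear change of these members, $\rho(K)$ of them lie in $U_K$.

By compactness, there is a neighborhood of $\ell=(\ell_0,\ldots,\ell_n)$ on which $F_z$ has no zero for all large $z$. Since $F_\infty\neq0$, Hurwitz's theorem gives $F_\infty(\ell)\neq0$. Any monomial of $F_\infty$ which is nonzero at $\ell$ has the required weight.

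\emph{Proof of (e).} We prove a more general inequality, which is needed in Section \ref{secrem}. Let $u>d$ and $H=H(u)$, and let $T,g,y$ be as in Lemma \ref{proj}. Given $P$ and $v$, take monomials $\mu_1,\ldots,\mu_H$ realizing $s_X(u,w(t_v))$, with weights
\[
\omega_1\leq\cdots\leq\omega_H\leq u\max_it_{i,v}.
\]
The reduced echelon basis of $T$ consists of elements $s\in\mu_j+\langle\mu_{j+1},\ldots,\mu_H\rangle$ for $g$ distinct indices $j$. Only finitely many bases arise in this way. Each such $s$ satisfies $\log(\|x\|_v^u/\|s(x)\|_v)\geq D\omega_j-O(1)$. The sum of these logarithms is therefore at least
\[
D\Bigl(s_X(u,w(t_v))-(H-g)u\max_it_{i,v}\Bigr)-O(1).
\]
By (d), $\sum_v\max_it_{i,v}\leq qh_A+O(1)$. Lemma \ref{proj}, with its $\eta$ equal to $1$, and Theorem \ref{EF} now give
\begin{multline}\label{global}
\frac1{n+1}\sum_{v\in S}e(t_v)+\frac{g}{uDH}\sum_{v\notin S}\log\frac{\|x\|_v^u}{\|y(x)\|_v}\\
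\leq\left(1+\frac1H+\frac{(2n+1)dq}{u}+q\,\frac{H-g}{H}\right)h_A+O(1)
\end{multline}
outside a proper closed subset. Taking $g=H$ and $u$ large proves (e).
\end{proof}

Let $c_v=(c_{i,v})_i$, and let $c$ be the vector with entries $c_i=\max_vc_{i,v}$. Put $\alpha_{\max}=\max_W\alpha(W)$, which is the maximum of $c(I)$ over all faces. Taking $W$ and $W'$ to be points shows that $\nu\geq\alpha_{\max}$.

Suppose that $I$ and $J$ are faces and $I\cup J$ is not. Take $W=Y_I$ and $W'=Y_J$ in the definition of $\nu$. Since $c\geq c_v$, we get
\begin{equation}\label{pair}
c(I)+\min\left\{c_v(J\setminus I),\ (n+1-\rho(I))\frac{c_v(J)}{\rho(J)}\right\}\leq\nu.
\end{equation}

\begin{proposition}\label{weights}
Let $e:\RR^q_{\geq0}\to\RR_{\geq0}$ satisfy (a) and (b) of Lemma \ref{aux}, and let $\eta>0$. There are $\theta\geq0$ and $\beta\in\RR_{\geq0}^q$ with
\[
\nu-\alpha_{\max}\leq(n+1)\theta\leq\nu,\qquad (n+1)\theta+\sum_i\beta_i\leq\nu+\eta,
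\]
such that
\begin{equation}\label{local}
c_v\cdot t\leq\theta e(t)+\beta\cdot t\qquad(v\in S,\ t\in\Sigma).
\end{equation}
Inequality \eqref{local} also holds with $\theta=\Delta$ and $\beta=0$.
\end{proposition}

\begin{proof}
A nonzero vector $t\geq0$ with support $K$ can be written as $t=t^\flat+\lambda\one_K$, where $\lambda=\min_{i\in K}t_i>0$ and $t^\flat\geq0$ has smaller support. Property (b) gives:
\begin{equation}\label{peel}
\text{if $c_v(K)\leq\theta\rho(K)$, then \eqref{local} for $t^\flat$ implies \eqref{local} for $t$.}
\end{equation}
The last assertion follows by induction on the support.

Choose $p>1$ with $(q^{1/p}-1)\nu\leq\eta$, and let $\|\cdot\|$ be the $\ell^p$-norm. We have
\begin{equation}\label{norm}
\|t\|\geq\|t^\flat\|+\lambda.
\end{equation}
To see this, take $\zeta\geq0$ supported in $K$, of dual norm $1$, with $\zeta\cdot t^\flat=\|t^\flat\|$. Then $\|t\|\geq\zeta\cdot t$ and $\sum_i\zeta_i\geq1$.

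Define
\[
b(\theta)=\max\{c\cdot t-\theta e(t):t\in\Sigma,\ \|t\|\leq1\}.
\]
This function is continuous, and $0\leq b(\theta)\leq\alpha_{\max}\leq\nu$. So there is $\theta\in[0,\nu/(n+1)]$ such that $b=b(\theta)$ satisfies
\[
(n+1)\theta+b=\nu.
\]
If $b=0$, take $\beta=0$. Otherwise the maximum is attained at a vector $t^*$ of norm $1$, whose support we call $I$. Put $\beta_i=b\,(t_i^*)^{p-1}$. H\"older's inequality gives $\sum_i\beta_i\leq q^{1/p}b\leq b+\eta$. It remains to prove \eqref{local}.

Applying (b) and \eqref{norm} to $t^*$ gives $b\leq b(1-\lambda)+\lambda(c(I)-\theta\rho(I))$. Thus $b\leq c(I)-\theta\rho(I)$, that is,
\begin{equation}\label{core}
\nu\leq c(I)+\theta(n+1-\rho(I)).
\end{equation}

Fix $v$, and let $t\in\Sigma$ be nonzero with support $J$. By induction and \eqref{peel} we may assume that $c_v(J)>\theta\rho(J)$. Then \eqref{pair} and \eqref{core} show that
\begin{equation}\label{alt}
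I\cup J\text{ is a face}\qquad\text{or}\qquad c(I)+c_v(J\setminus I)\leq\nu.
\end{equation}
Let $c'$ agree with $c$ on $I$ and with $c_v$ outside $I$, and put $\psi(s)=c'\cdot s-\theta e(s)$. Then $c_v\leq c'\leq c$ and $\psi(t^*)=b$.

We claim that $\psi(s)\leq b\|s\|$ for every $s\geq0$ with support $K\subset I\cup J$. If $K$ is a face, this follows from the definition of $b$. If not, then $\rho(K)=n+1$, and $c'(K)\leq\nu$ by \eqref{alt}. Induction on $K$, together with (b) and \eqref{norm}, gives
\[
\psi(s)\leq\psi(s^\flat)+\lambda\bigl(\nu-(n+1)\theta\bigr)\leq b\bigl(\|s^\flat\|+\lambda\bigr)\leq b\|s\|.
\]
This proves the claim.

By (a), $\psi$ is homogeneous and superadditive. As $\delta\to0^+$ we therefore have
\[
b+\delta\psi(t)\leq\psi(t^*+\delta t)\leq b\|t^*+\delta t\|=b+\delta\,\beta\cdot t+o(\delta).
\]
Hence $c_v\cdot t-\theta e(t)\leq\psi(t)\leq\beta\cdot t$.
\end{proof}

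\begin{proof}[Proof of Theorem \ref{main}]
Apply \eqref{local} to $t_v(P)$ and sum over $v$. By Lemma \ref{aux},
\begin{equation}\label{final}
(1-\eta)\sum_{v,i}c_{i,v}\epsilon_{Y_i}(A)\lambda_{Y_i,v}(P)\leq\theta\sum_ve(t_v(P))+\Bigl(\sum_i\beta_i\Bigr)h_A(P)+O(1).
\end{equation}
By Lemma \ref{aux}(e), the right side is at most $(\nu+\eta+\eta\nu)h_A(P)+O(1)$. Since $\eta$ is arbitrary, $\nu$ is admissible. The choice $\theta=\Delta$, $\beta=0$ gives $(n+1)\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nev}]
The map $f$ lifts to the normalization of $X$. Define $e$ and $t(P)$ as in Lemma \ref{aux}, using the complex absolute value, and replace sums over $S$ by averages over $|z|=r$. Property (d) becomes the First Main Theorem.

For (e), replace Theorem \ref{schmidt}(a) by the general form of Cartan's theorem \cite{Ru97,Voj97}. For a linearly nondegenerate curve $F$ in $\PP^{g-1}$ and finitely many hyperplanes, that theorem bounds the average of $\max_{\mathcal B}\sum_{L\in\mathcal B}\lambda_L(F)$ by $(g+\eta)T_F(r)$ outside a set of finite measure. Here $\mathcal B$ runs over the independent subsets. Finally, the right side of \eqref{local} does not depend on $v$, so we may take the maximum over $v$ before integrating.
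\end{proof}

\section{Inequalities of Nochka type and relations to other work}\label{secrel}

If $\codim W=j$ and $\codim W'=l$, then the expression defining $\nu$ is at most
\begin{equation}\label{simple}
\alpha(W)+\min\left\{1,\frac{n+1-j}{l}\right\}\alpha_v(W').
\end{equation}

\begin{proof}[Proof of Corollary \ref{cormM}]
Taking $W=X$ in the hypothesis gives $m\geq n$. So \eqref{simple} is at most $(j+M-n)+(n+1-j)+(m-n)=m+M-n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
The equality $C_{\rm lin}(a)=C_-(a)$ is proved in Section \ref{seclin}, and it implies $C_-(a)\leq C(a)$.

If $j+l\geq n+1$, then \eqref{simple} is at most $\Gamma_{j,l}$. Otherwise it is at most $a_j+a_l\leq\Gamma_{j,n+1-j}$. Hence $C(a)\leq C_+(a)$.

Now let $j<l$ and put $\sigma_i=a_i/i$, so that $\Gamma_{j,l}=j\sigma_j+(n+1-j)\sigma_l$. If $2i\geq n+1$, then $(n+1)\sigma_i=\Gamma_{i,i}\leq C_-(a)$. This applies to $i=l$. Hence $\Gamma_{j,l}\leq C_-(a)$ unless
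\[
2j<n+1\qquad\text{and}\qquad\sigma_j>\sigma_l.
\]
In this remaining case put $j'=n+1-j$, so that $j<j'\leq l$. Then
\[
2a_j\leq a_j+a_{j'}=\Gamma_{j',j}\leq C_-(a),
\]
and consequently $\Gamma_{j,l}\leq a_j+(n+1)\sigma_l\leq\frac32C_-(a)$.

If the sequence $\sigma_i$ is unimodal, then $\sigma_{j'}\geq\min\{\sigma_j,\sigma_l\}=\sigma_l$. If $n\leq3$, then $j=1$ and $j'=l$. In both cases $\Gamma_{j,l}\leq a_j+a_{j'}\leq C_-(a)$.
\end{proof}

\begin{remark}
Theorem \ref{profile} is not a rescaling of Nochka's inequality, even if one allows weights in the latter. If $a_j\leq\delta j+b$ with $\delta>0$ and $b\geq0$, then rescaling Corollary \ref{cormM} with $M=m$ gives the coefficient $(n+1)\delta+2b$. Take $n=4$ and $a=(2,2,3,3)$. Theorem \ref{thmHL} gives $10$, and the theorem of Ru and Wang gives $7$ for unit weights. Every rescaling gives
\[
5\delta+2b=\tfrac12(\delta+b)+\tfrac32(3\delta+b)\geq\tfrac{11}2.
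\]
The true value is $C(a)=5$.
\end{remark}

\section{The best coefficient for linear subspaces}\label{seclin}

\begin{proposition}
For every profile, $C_{\rm lin}(a)\leq C_-(a)$.
\end{proposition}

\begin{proof}
Let $E$ be the space of linear forms over $k$, and let $U_i\subset E$ consist of those vanishing on $Y_i$. For a subspace $U$ put $\alpha(U)=\sum_{U_i\subset U}c_i$. Then $\alpha(U)\leq a_{\dim U}$ for $0\neq U\neq E$, and
\begin{equation}\label{super}
\alpha(U)+\alpha(U')\leq\alpha(U+U')+\alpha(U\cap U').
\end{equation}

Write $C=C_-(a)$. Let $\varphi$ be the least concave function on $[0,n+1]$ with $\varphi(n+1)=C$ and $\varphi(\dim U)\geq\alpha(U)$ for all $U\neq E$. Let its vertices be at $0=d_0<\cdots<d_s=n+1$, and let its slopes be $\tau_1>\cdots>\tau_s$. We have $\tau_s\geq0$ because $a_n\leq C$. For $i<s$ choose $T_i$ of dimension $d_i$ with $\alpha(T_i)=\varphi(d_i)$, and put $T_s=E$.

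For $0<i<s$ we have $a_{d_i}\geq\varphi(d_i)>Cd_i/(n+1)$. Since $\Gamma_{l,l}\leq C$ whenever $2l\geq n+1$, this forces
\begin{equation}\label{half}
2d_i<n+1.
\end{equation}
For $0<i<s-1$ it follows that $T_i+T_{i+1}\neq E$. With $\delta=d_i-\dim(T_i\cap T_{i+1})$, inequality \eqref{super} then gives
\[
\varphi(d_i)+\varphi(d_{i+1})\leq\varphi(d_i-\delta)+\varphi(d_{i+1}+\delta).
\]
As $\tau_i>\tau_{i+2}$, we get $\delta=0$. Thus $T_0\subset T_1\subset\cdots\subset T_s$.

For $U\neq E$ put $\delta_i=\dim(U\cap T_i)-\dim(U\cap T_{i-1})$, and set $\tau_{s+1}=0$. We claim that
\begin{equation}\label{flag}
\alpha(U)\leq\sum_{i=1}^s\tau_i\delta_i=\sum_{i=1}^s(\tau_i-\tau_{i+1})\dim(U\cap T_i).
\end{equation}
The space $U^{(i)}=(U\cap T_i)+T_{i-1}$ has dimension $d_{i-1}+\delta_i$. If $U^{(i)}\neq E$, then \eqref{super} gives
\begin{equation}\label{step}
\alpha(U\cap T_i)-\alpha(U\cap T_{i-1})\leq\alpha(U^{(i)})-\alpha(T_{i-1})\leq\tau_i\delta_i.
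\end{equation}
Summing over $i$ proves \eqref{flag}, unless $U+T_{s-1}=E$.

In that case let $r$ be minimal with $U+T_r=E$, so that $0<r<s$. Put $U'=U+T_{r-1}$ and $j=\dim U'\leq n$. Then
\[
\delta_r=d_r-d_{r-1}-(n+1-j),\qquad \delta_i=d_i-d_{i-1}\quad(i>r).
\]
We have $j+d_r\geq n+1$, and so $j>d_r$ by \eqref{half}. Concavity gives $\tau_r\leq\varphi(d_r)/d_r\leq a_{d_r}/d_r$. Hence $\alpha(U')+(n+1-j)\tau_r\leq\Gamma_{j,d_r}\leq C$. By \eqref{super},
\begin{align*}
\alpha(U)-\alpha(U\cap T_{r-1})&\leq\alpha(U')-\varphi(d_{r-1})\\
&\leq C-\varphi(d_{r-1})-(n+1-j)\tau_r=\sum_{i\geq r}\tau_i\delta_i.
\end{align*}
Adding \eqref{step} for $i<r$ proves \eqref{flag}.

Put $t_{i,v}=\max\{\lambda_{Y_i,v}(P)-C_0,0\}$, with $C_0$ so large that $t_v\in\Sigma$ for all $P$. For $z\geq0$ the space $U_v(z)=\sum_{t_{i,v}>z}U_i$ is then different from $E$, and
\[
\sum_ic_it_{i,v}\leq\int_0^\infty\alpha(U_v(z))\,dz.
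\]
Only finitely many chains $U_v(\cdot)\cap T_i$ occur. For each of them fix an adapted basis of $T_i$. A basis element $\ell\in U_v(z)$ satisfies $\log(\|x\|_v/\|\ell(x)\|_v)\geq z-O(1)$. So Lemma \ref{proj} gives
\[
\sum_{v\in S}\int_0^\infty\dim(U_v(z)\cap T_i)\,dz\leq(d_i+\eta)h(P)+O(1)
\]
outside a proper closed subset. Now use \eqref{flag}, the identity $\sum_i(\tau_i-\tau_{i+1})d_i=C$, and the fact that linear subspaces have Seshadri constant $1$.
\end{proof}

For the converse we use the classical combination of the subspace theorem with Minkowski's second theorem.

\begin{proposition}
If $l\leq j\leq n$ and $j+l\geq n+1$, then $C_{\rm lin}(a)\geq\Gamma_{j,l}$.
\end{proposition}

\begin{proof}
We may assume that $a_l>0$, since otherwise $\Gamma_{j,l}\leq\Gamma_{j,j}$, and the case $a_j=0$ is trivial. Put $\tau=(n+1-j)/l\leq1$.

Regard the points of $\PP^n$ as polynomials $f=f_0+\cdots+f_nz^n$. Let $\xi$ be a real algebraic number of degree greater than $n^2$. Let $k$ be the Galois closure of $\QQ(\xi)$, and let $S$ consist of the places over $2$ and $\infty$. Give the subspace $Y_0=\{f:z^l\mid f\}$ the weight $a_l$. For each conjugate $\xi'$ of $\xi$, give $Y_{\xi'}=\{f:(z-\xi')^j\mid f\}$ the weight $a_j$. These subspaces are pairwise disjoint, so $\alpha(W)\leq a_{\codim W}$.

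For $Q$ a power of $2^l$, put
\begin{align*}
\Lambda_Q&=\{f\in\ZZ^{n+1}:Q^\tau\text{ divides }f_0,\ldots,f_{l-1}\},\\
B_Q&=\{f\in\RR^{n+1}:|f|\leq Q,\ |f^{(i)}(\xi)|\leq1\text{ for }0\leq i<j\}.
\end{align*}
The covolume of $\Lambda_Q$ and the volume of $B_Q$ both have order $Q^{n+1-j}$. Fix a small $\eta>0$. We claim that $\Lambda_Q\cap Q^{-\eta}B_Q=\{0\}$ for large $Q$.

Suppose not. Let $T$ be a rational subspace of least dimension $g$ which contains a nonzero point $f_Q$ of this intersection for infinitely many $Q$. The forms $f^{(i)}(\xi)$ with $i<\min\{g,j\}$ are independent on $T$. Indeed, the Wronskian of $\min\{g,j\}$ independent rational elements of $T$ is a nonzero rational polynomial of degree at most $n^2$, so it does not vanish at $\xi$.

If $g\leq j$, we get $|f_Q|\ll Q^{-\eta}$, which is impossible. If $g>j$, complete these $j$ forms by $g-j$ coefficients $f_i$ to a coordinate system on $T$, to be used at $\infty$. At $2$ use $g$ coefficients which are independent on $T$, at least $g+l-n-1$ of them among $f_0,\ldots,f_{l-1}$. The product of the absolute values of all these forms at $f_Q$ is at most
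\[
Q^{-\eta g+(g-j)-\tau(g+l-n-1)}=Q^{-\eta g-(1-\tau)(n+1-g)}\leq|f_Q|^{-\eta}.
\]
Theorem \ref{schmidt}(b) contradicts the minimality of $T$, and the claim follows.

By Minkowski's second theorem, the last minimum of $B_Q$ with respect to $\Lambda_Q$ is $O(Q^{n\eta})$. Let $G$ be a nonzero form vanishing on a given exceptional set. Combining independent vectors that realize the minima, with coefficients in $\{0,\ldots,\deg G\}$, we find
\[
f\in\Lambda_Q\cap O(Q^{n\eta})B_Q\qquad\text{with}\qquad G(f)\neq0.
\]
Let $P=[f]$ and let $\kappa$ be the greatest common divisor of the coefficients of $f$. Then $h(P)=\log|f|-\log\kappa\leq(1+n\eta)\log Q+O(1)$. Every embedding $k\to\CC$ sends some $\xi'$ to $\xi$. Therefore
\begin{align*}
\sum_{v\in S}\sum_{\xi'}\lambda_{Y_{\xi'},v}(P)&\geq h(P)+\log\kappa-n\eta\log Q-O(1),\\
\sum_{v\in S}\lambda_{Y_0,v}(P)&\geq\tau\log Q-\log\kappa-O(1).
\end{align*}
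Since $a_j\geq a_l$, the weighted sum is at least $a_jh(P)+(\tau a_l-n\eta a_j)\log Q-O(1)$. Letting $Q\to\infty$ and then $\eta\to0$ shows that every admissible coefficient is at least $a_j+\tau a_l$.
\end{proof}

\section{Nonlinear subschemes and the factor $3/2$}\label{secnonlin}

\begin{proof}[Proof of Theorem \ref{gap}]
Put $d=r(r-1)$ and $\kappa=r(r-1)^2$. Since $j(2+\kappa)\leq jr^3\leq n$, we can label distinct coordinates of $\PP^n_\QQ$ as
\[
z,\quad u_i,\quad y_i,\quad w_{i,\mu}\qquad(1\leq i\leq j,\ 0\leq\mu<\kappa).
\]
Write $\mu=rg+b$ with $0\leq b<r$. Then $g+b\leq d-1$. Define
\[
M_{i,\mu}=z^gy_i^bu_i^{d-1-g-b},\qquad F_i=z^d+\sum_{\mu}w_{i,\mu}M_{i,\mu}.
\]

Let $Y_1$ be the subscheme $F_1=\cdots=F_j=0$. After setting $z=1$ or $z=0$, the $F_i$ become nonconstant polynomials in disjoint sets of variables. Hence $\codim Y_1=j$. As $Y_1$ is cut out in degree $d$, its Seshadri constant with respect to a hyperplane is at least $1/d$.

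Let $Y_2$ be the point at which only $z$ is nonzero. It does not lie on $Y_1$, and its Seshadri constant is $1$. Give $Y_1$ and $Y_2$ the weights $a_j$ and $a_n$. Then $\alpha(W)\leq a_{\codim W}$ for all $W$. We take $S=\{2,\infty\}$.

Let $Z$ be a proper closed subset containing $Y_1$ and $Y_2$. Choose a rational point $P_0\notin Z$ with nonzero coordinates $z^0,u_i^0,y_i^0,w_{i,\mu}^0,\ldots$. Define a curve $P(s)$ by
\[
z=z^0s^r,\quad u_i=u_i^0,\quad y_i=y_i^0s,\quad w_{i,\mu}=w^0_{i,\mu}+\delta_{i,\mu}(s-1),
\]
keeping all other coordinates constant. Along this curve,
\[
F_i=G_i(s)+(s-1)\sum_{\mu=0}^{\kappa-1}\delta_{i,\mu}M_{i,\mu}(P_0)s^\mu,
\]
where $G_i\in\QQ[s]$ does not depend on the $\delta_{i,\mu}$. Since $s-1$ is invertible modulo $s^\kappa$, we can choose rational $\delta_{i,\mu}$ so that $s^\kappa$ divides every $F_i$.

We have $P(1)=P_0$, so $P(s)\in Z$ for only finitely many $s$. As $s$ runs through the large powers of $2$,
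\begin{align*}
h(P(s))&=r\log s+O(1),\\
\lambda_{Y_2,\infty}(P(s))&\geq(r-1)\log s-O(1),\\
\frac1d\,\lambda_{Y_1,2}(P(s))&\geq\frac\kappa d\log s-O(1)=(r-1)\log s-O(1).
\end{align*}
This proves the first assertion.

Now take $j=r$ and $n=r^4$. Let $a_i=0$ for $i<r$, let $a_i=1$ for $r\leq i<n$, and let $a_n=2$. Then $\Gamma_{i,l}\leq2$ for $l\leq i<n$, and $\max_l\Gamma_{n,l}=2+1/r$. Thus $C_{\rm lin}(a)=2+1/r$, whereas $C(a)\geq3(1-1/r)$. Letting $r\to\infty$ shows that the supremum is at least $3/2$. Theorem \ref{profile} gives the opposite inequality.
\end{proof}

\section{A remainder term}\label{secrem}

As in \cite{Lev,WY}, we apply the subspace theorem only to sections which vanish along $V$.

\begin{proof}[Proof of Theorem \ref{remainder}]
We may assume that $X$ is normal. Let $\pi$ be the blowing-up of $V$, with exceptional divisor $E$. For $0<i<r$ we have $(\pi^*A)^{n-i}E^i=0$. Hence there are $C_1,\delta_0>0$, depending only on $X,A,V$, such that for $0<\delta\leq\delta_0$ the class $\pi^*A-\delta E$ is ample and
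\[
(\pi^*A-\delta E)^n>(1-C_1\delta^r)A^n\geq\tfrac12A^n.
\]

Fix a rational $\delta$ in this range, and use the notation of the proof of Lemma \ref{aux}. For $u$ large and sufficiently divisible, the degree $u$ part of the coordinate ring is $H^0(X,uDA)$. Let $T$ be the subspace formed by the sections of $uD(\pi^*A-\delta E)$. By asymptotic Riemann-Roch, $(H-g)/H\leq C_1\delta^r\leq1/2$. Moreover,
\[
\sum_{v\notin S}\log\frac{\|x\|_v^u}{\|y(x)\|_v}\geq uD\delta\,N_{V,S}-O(1).
\]
Put $\chi=N_{V,S}(P)/h_A(P)$, which is bounded. Choose $C_2\geq qC_1$ so large that $\delta(\chi)=(\chi/4C_2)^{1/(r-1)}$ never exceeds $\delta_0$. For $u$ large, \eqref{global} gives
\[
\sum_{v\in S}e(t_v)\leq\Bigl(n+1+\eta-(n+1)\bigl(\tfrac12\delta\chi-C_2\delta^r\bigr)\Bigr)h_A+O(1)
\]
outside a proper closed subset.

At $\delta=\delta(\chi)$ we have $\frac12\delta\chi-C_2\delta^r=\gamma_0\chi^{r/(r-1)}$, where $\gamma_0>0$ does not depend on $\eta$. By uniform continuity, finitely many rational values of $\delta$ suffice to give
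\[
\sum_{v\in S}e(t_v)\leq\bigl(n+1+2\eta-(n+1)\gamma_0\chi^{r/(r-1)}\bigr)h_A+O(1)
\]
outside a single proper closed subset.

Insert this into \eqref{final} and take $\eta$ small. With $\theta=\Delta$ and $\beta=0$ we obtain the theorem for $C=(n+1)\Delta$, with $\gamma=\gamma_0C$. With the $\theta$ and $\beta$ of Proposition \ref{weights} we obtain it for $C=\nu$, with $\gamma=\gamma_0(\nu-\alpha_{\max})$.
\end{proof}

\end{document}
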